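\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=7em]{geometry}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{covol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Bounding Theta Series of Higher Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gaussian mass inequality predicts that, at purely imaginary arguments, the Siegel theta series of a stable lattice of rank $n$ is at most that of $\ZZ^n$. In every genus $g \ge 2$, we prove it for most arguments up to a factor $C^n$ that is independent of the genus. For lattices with irreducible automorphism group, we prove a sharp averaged version and determine the case of equality. As an application, the tensor product of any stable lattice with a random lattice of superlogarithmic rank has asymptotically optimal smoothing parameter.
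\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a Euclidean lattice of rank $n$, and write $\theta(L) = \sum_{x \in L} e^{-\pi |x|^2}$ for its Gaussian mass. One calls $L$ weakly stable if all its sublattices have covolume at least $1$, and stable if, in addition, $\vol L = 1$. Integral lattices are weakly stable. If $M$ is a second lattice, of rank $g$ and with Gram matrix $Y$, then $\theta(L \otimes M)$ is the value at $iY$ of the genus $g$ theta series of $L$. The Gaussian mass inequality in genus $g$ is the assertion that
\begin{gather}\label{eq:conjecture}
  \theta(L \otimes M) \le \theta(\ZZ^n \otimes M) = \theta(M)^n .
\end{gather}
For $g = 1$ and stable $L$, this is a question of Regev and Stephens-Davidowitz~\cite{RS24}. Recently, Shi, Dai, and Sol\'e~\cite{SDS26} formulated it in arbitrary genus. They proved it for lattices that arise from binary self-dual codes by Construction~A. In this paper, we treat all weakly stable lattices. Write $\mu_d$ for the $\mathrm{SL}_g(\RR)$-invariant probability measure on lattices $M \subset \RR^g$ of covolume $d$.

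\begin{theorem}\label{thm:general}
Let $g \ge 2$ and $d > 0$, and let $L$ be weakly stable of rank $n$.
\begin{enumerate}[(i)]
\item We have
\begin{gather*}
  \int \log \theta(L \otimes M) \, d\mu_d(M) \le 16\, n \log\big(1 + d^{-1/16}\big) .
\end{gather*}
\item For every integer $k \ge 0$, the inequality
\begin{gather*}
  \theta(L \otimes M) \le e^{(23 + 3k) n}\, \theta(M)^n
\end{gather*}
holds for all $M$ outside a set of $\mu_d$-measure at most $2 e^{-k}$.
\end{enumerate}
\end{theorem}

Note that $L \otimes M$ has rank $ng$. For typical $M$, we thus obtain \eqref{eq:conjecture} with a loss of $1 + O(1/g)$ per dimension, uniformly in $n$ and $L$. If $L$ has enough symmetries, then there is no loss on average.

\begin{theorem}\label{thm:sharp}
Let $g \ge 2$ and $d > 0$. Suppose that $L$ has rank $n$ and covolume $1$, and that $\mathrm{Aut}(L)$ acts irreducibly on $L \otimes \RR$. Then
\begin{gather*}
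  \int \theta(L \otimes M)^{1/n} \, d\mu_d(M) \le \int \theta(M) \, d\mu_d(M) = 1 + d^{-1} .
\end{gather*}
Equality holds if and only if $L \cong \ZZ^n$.
\end{theorem}

For example, the $24$-th root of the theta series of the Leech lattice has mean less than $2$ on $\{ iY : \det Y = 1 \}$ in every genus $g \ge 2$. Some root has to be taken, since already the mean of $\theta(\ZZ^n \otimes M)$ is infinite if $n \ge g$.

We stress that both theorems fall short of \eqref{eq:conjecture} for individual $M$, which we do not prove. In particular, they make no statement about the case $g = 1$.

\subsection{Reverse Minkowski theorems}

In genus $1$, Regev and Stephens-Davidowitz showed that $\theta(tL) \le \frac32$ for weakly stable $L$ and $t$ of order $\log n$~\cite{RS24}. Letwin, Reis, and Rothvoss lowered the order to $\sqrt{\log n}$~\cite{LRR26}. Kominers proved the exact inequality for integral unimodular lattices of rank at most $32$~\cite{Ko26a} and for those that come from binary self-dual codes~\cite{Ko26b}.

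One can pass from genus $1$ to genus $g$ by means of the estimate $\theta(L \otimes M) \le \prod_j \theta(b_j L)$, where the $b_j$ are the Gram--Schmidt lengths of a basis of $M$. For $d = 1$ and typical $M$, this loses a factor that is exponential in $ng$, even if $L = \ZZ^n$. For this reason, we work in genus $g$ throughout.

\subsection{Restriction to genus $2$}

In Section~\ref{sec:inequality}, we restrict the theta series to the $2 \times 2$ blocks of $Y$. On such a block, the theta series of a lattice of rank $1$ is annihilated by the Cayley operator, as is familiar from singular modular forms~\cite{Fr91}. We show that an inequality survives in arbitrary rank. Its source is the duplication argument behind Riemann's theta relations, whose positivity was exploited in~\cite{RS17}. Summing over all blocks, we obtain a differential inequality of wave type, in which the covolume of $M$ plays the role of time. Theorem~\ref{thm:sharp} follows by integration, see Section~\ref{sec:sharp}.

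\subsection{Hecke operators and extremal lattices}

For general $L$, the differential inequality involves a covariance matrix of size $n$ that need not be scalar. Following Shapira and Weiss~\cite{SW16} and~\cite{RS24}, we pass to an extremal stable lattice, treating the boundary by induction. The covariance matrix is then scalar on average, but it may still fluctuate with $M$. In Section~\ref{sec:hecke}, we control these fluctuations. The covariance decreases when $M$ is replaced by a sublattice, while bounds for Hecke operators show that a random sublattice of prime index is only weakly correlated with $M$. The proof of Theorem~\ref{thm:general} is completed in Section~\ref{sec:general}.

\subsection{An application}

A lattice $\Lambda$ of rank $N$ and covolume $1$ satisfies $\theta(t \Lambda) \ge t^{-N}$. The least $t$ for which $\theta(t\Lambda)$ is close to $1$, that is, the smoothing parameter of the dual of $\Lambda$, is therefore at least $1 - o(1)$. Tensor products attain this bound, whatever the first factor is.

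\begin{corollary}
Let $L$ run through stable lattices of rank $n$, and let $M$ be a $\mu_1$-random lattice of rank $g$, where $g / \log(2n) \to \infty$. Then, for every fixed $t > 1$, we have $\theta(t L \otimes M) \to 1$ in probability.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:general} with $d = t^g$, the non-negative function $\log \theta(t L \otimes M)$ has mean at most $16 n\, t^{-g/16}$.
\end{proof}

\section{Theta series and stable lattices}\label{sec:lattices}

In this section, we fix notation and collect standard facts. Write $\Lambda^*$ for the dual of a lattice $\Lambda$. Poisson summation gives
\begin{gather}\label{eq:poisson}
  \theta(\Lambda) = (\vol \Lambda)^{-1}\, \theta(\Lambda^*) ,
  \qquad\text{hence}\qquad
  \theta(\Lambda) \ge \max\big\{1, (\vol \Lambda)^{-1}\big\} .
\end{gather}
It also shows that no translate of $\Lambda$ has larger Gaussian mass than $\Lambda$. Consequently, $\theta(\Lambda) \le [\Lambda : \Lambda']\, \theta(\Lambda')$ for sublattices $\Lambda'$ of finite index. For the same reason, if $L' \subset L$ is primitive and $L / L'$ carries the quotient metric, then
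\begin{gather}\label{eq:submultiplicative}
  \theta(L \otimes M) \le \theta(L' \otimes M)\; \theta\big( (L / L') \otimes M \big) .
\end{gather}
Iterating this, we find that $\theta(L \otimes M) \le \theta(cM)^n$ for some $c > 0$ that depends only on $L$. By Siegel's mean value theorem~\cite{Si45}, $\int \theta(M)\, d\mu_d = 1 + d^{-1}$. Therefore
\begin{gather}\label{eq:integrable}
  1 \le \int \theta(L \otimes M)^{1/n} \, d\mu_d(M) \le 1 + c^{-g} d^{-1} .
\end{gather}

The next lemma goes back to Stuhler and Grayson. An account can be found in Section~2 of~\cite{RS24}.

\begin{lemma}\label{la:stable}
\begin{enumerate}[(i)]
\item The stable lattices in $\RR^n$ form a compact set. Duals and orthogonal sums of stable lattices are stable.
\item Let $L$ be stable. If $L$ has a primitive sublattice $0 \ne L' \ne L$ of covolume $1$, then $L'$ and $L / L'$ are stable. Otherwise, all lattices of covolume $1$ that are sufficiently close to $L$ are stable.
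\item Every weakly stable lattice has a filtration by primitive sublattices with successive quotients $c_i L_i$, where $c_i \ge 1$ and $L_i$ is stable.
\end{enumerate}
\end{lemma}

We write $\|\cdot\|$ for the Hilbert--Schmidt norm, and order symmetric matrices by positive semidefiniteness. Let $X_g$ be the space of isometry classes of lattices of rank $g$ and covolume $1$. It is a complete locally symmetric orbifold, whose normalized volume is $\mu := \mu_1$. We scale the metric so that the geodesics of unit speed through $M$ are $\epsilon \mapsto e^{\epsilon B / 2} M$, where $B$ is symmetric, $\tr B = 0$, and $\|B\| = 1$. The gradient and the Laplacian on $X_g$ are denoted by $\nabla$ and $\Delta$.

Given $M \in X_g$ and $s \in \RR$, the lattice $M_s = e^{s/g} M$ has covolume $e^s$. Set
\begin{gather*}
  Z(M, s) = \log \theta(L \otimes M_s) .
\end{gather*}

\section{Moments of discrete Gaussians}\label{sec:moments}

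Let $\Lambda \subset \RR^N$ be a lattice of full rank. By the Gaussian vector of $\Lambda$, or of a translate of $\Lambda$, we mean $y = \sqrt{2\pi}\, x$, where $x$ is drawn from that set with probability proportional to $e^{-\pi |x|^2}$. The Gaussian vector of $\Lambda$ is centered. We denote its covariance matrix by $C(\Lambda)$ and its fourth cumulants by
\begin{gather*}
  \kappa(\alpha, \beta, \gamma, \delta)
  = \Cov(y_\alpha y_\beta, y_\gamma y_\delta) - C_{\alpha\gamma} C_{\beta\delta} - C_{\alpha\delta} C_{\beta\gamma} .
\end{gather*}
They are symmetric in all four indices. For symmetric $B$, termwise differentiation at $\epsilon = 0$ yields
\begin{align}
\label{eq:first}
  \partial_\epsilon \log \theta(e^{\epsilon B/2} \Lambda) &= -\tfrac12 \tr(BC) , \\
\label{eq:second}
  \partial_\epsilon^2 \log \theta(e^{\epsilon B/2} \Lambda) &= \tfrac14 \Var(y^T B y) - \tfrac12 \tr(B^2 C) .
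\end{align}
Applying \eqref{eq:first} to both sides of the identity in \eqref{eq:poisson}, we find that $C(\Lambda) + C(\Lambda^*) = I$. In particular, $0 \le C(\Lambda) \le I$.

The next two lemmas are essentially contained in~\cite{RS17}. We include the short proofs, which rest on the following observation. Let $y$ and $y'$ be independent Gaussian vectors of $\Lambda + c$ and $\Lambda$, with underlying points $x$ and $x'$. The map $(x, x') \mapsto (x + x', x - x')$ is a bijection onto the pairs of elements of $\Lambda + c$ that are congruent modulo $2\Lambda$, and $2|x|^2 + 2|x'|^2 = |x + x'|^2 + |x - x'|^2$. Hence, conditionally on the class $\mathfrak a$ of $x + x'$ modulo $2\Lambda$, the vectors
\begin{gather*}
  w = (y + y') / \sqrt2 \quad\text{and}\quad w' = (y - y') / \sqrt2
\end{gather*}
are independent and identically distributed.

\begin{lemma}\label{la:monotone}
If $\Lambda \subseteq \widetilde\Lambda$ has finite index, then $C(\Lambda) \le C(\widetilde\Lambda)$.
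\end{lemma}
\begin{proof}
For every linear form $\ell$, we have
\begin{gather*}
  \EE\, \ell(y)^2 - \EE\, \ell(y')^2
  = 2\, \EE\, \ell(w) \ell(w')
  = 2\, \EE \big( \EE[ \ell(w) \mid \mathfrak a ]^2 \big) \ge 0 .
\end{gather*}
The Gaussian vector of $\widetilde\Lambda$ is a mixture of those of the cosets $\Lambda + c$, $c \in \widetilde\Lambda$.
\end{proof}

\begin{lemma}\label{la:cumulant}
Let $c = 0$ and $S = \EE[ w w^T \mid \mathfrak a ]$. Then $\EE S = C(\Lambda)$ and
\begin{gather*}
  \kappa(\alpha, \beta, \gamma, \delta) = 2 \Cov(S_{\alpha\beta}, S_{\gamma\delta}) .
\end{gather*}
\end{lemma}
\begin{proof}
The vectors $w$ and $w'$ are centered and uncorrelated, and both have covariance $C(\Lambda)$. Therefore $\Cov(w_\alpha w_\beta, w'_\gamma w'_\delta)$ is the joint cumulant of its four entries. By multilinearity and the independence of $y$ and $y'$, this cumulant equals $\frac12 \kappa(\alpha, \beta, \gamma, \delta)$. By conditional independence, the same covariance equals $\Cov(S_{\alpha\beta}, S_{\gamma\delta})$.
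\end{proof}

\section{A differential inequality}\label{sec:inequality}

Fix any lattice $L \subset \RR^n$ of full rank, and apply the notation of Section~\ref{sec:moments} to $\Lambda = L \otimes M_s$. We view its Gaussian vector as a matrix $y = (y_{ai})$ with columns $y_1, \ldots, y_g \in \RR^n$, and set $G = y^T y$. The matrices $C$ and $S$ decompose into blocks $C_{ij}$ and $S_{ij}$ of size $n \times n$. Define
\begin{gather*}
  \Sigma = \frac1g \sum_{i=1}^g C_{ii}
  \quad\text{and}\quad
  \omega = \frac12 \sum_{i \ne j} \EE\, \| S_{ij} - S_{ij}^T \|^2 .
\end{gather*}
Both are invariant under $\mathrm{O}_g(\RR)$, and hence they are continuous functions of $(M, s) \in X_g \times \RR$. We have $0 \le \Sigma \le I$. By \eqref{eq:first},
\begin{gather}\label{eq:gradient}
  \partial_s Z = - \tr \Sigma
  \quad\text{and}\quad
  \nabla Z = -\tfrac12 (\EE G)^\circ ,
\end{gather}
where $(\,\cdot\,)^\circ$ denotes the traceless part. Since $0 \le \EE G \le n I$, the gradient $\nabla Z$ is bounded.

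We start with the contribution of a single block of genus $2$.

\begin{lemma}\label{la:block}
For $i \ne j$, we have
\begin{gather*}
  \Cov(G_{ii}, G_{jj}) - \Var G_{ij}
  \ge \|C_{ij}\|^2 - \tr(C_{ii} C_{jj}) + \tfrac12 \EE\, \|S_{ij} - S_{ij}^T\|^2 .
\end{gather*}
\end{lemma}
\begin{proof}
By the definition of the cumulants and their symmetry,
\begin{align*}
  \Cov(G_{ii}, G_{jj}) &= \sum_{a,b} \kappa(ai, bj, ai, bj) + 2 \|C_{ij}\|^2 , \\
  \Var G_{ij} &= \sum_{a,b} \kappa(ai, bj, bi, aj) + \tr(C_{ii} C_{jj}) + \tr(C_{ij}^2) .
\end{align*}
Set $\Omega = S_{ij} - S_{ij}^T$. By Lemma~\ref{la:cumulant}, the difference of the two sums is
\begin{gather*}
  2 \sum_{a,b} \big( \Var S_{ai,bj} - \Cov(S_{ai,bj}, S_{bi,aj}) \big)
  = \EE\, \|\Omega\|^2 - \|\EE\, \Omega\|^2 .
\end{gather*}
Further, $\|C_{ij}\|^2 - \tr(C_{ij}^2) = \frac12 \|C_{ij} - C_{ij}^T\|^2 = \frac12 \|\EE\, \Omega\|^2$. The lemma follows, since $\|\EE\, \Omega\|^2 \le \EE\, \|\Omega\|^2$.
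\end{proof}

\begin{proposition}\label{prop:wave}
For every lattice $L$ of rank $n$ and every $g \ge 2$, we have
\begin{gather*}
  g (g - 1) \big( \partial_s^2 Z - \tr \Sigma + \tr \Sigma^2 \big)
  \ge 4 \Delta Z + \frac4n \|\nabla Z\|^2 + \omega .
\end{gather*}
\end{proposition}
\begin{proof}
We apply \eqref{eq:second} to the matrices $I_n \otimes B$. The choice $B = \frac2g I_g$ gives
\begin{gather*}
  g^2\, \partial_s^2 Z = \Var(\tr G) - 2\, \EE \tr G .
\end{gather*}
Next, let $B$ run through an orthonormal basis of the symmetric matrices that contains $I_g / \sqrt{g}$. The second derivative in the latter direction is $\frac g4 \partial_s^2 Z$, and the remaining ones sum to $\Delta Z$. Because $\sum_B B^2 = \frac{g+1}{2} I_g$, we obtain
\begin{gather*}
  4 \Delta Z + g\, \partial_s^2 Z = \sum_{i,j} \Var G_{ij} - (g + 1)\, \EE \tr G .
\end{gather*}
Subtract these equations and insert $\EE \tr G = g \tr \Sigma$. By Lemma~\ref{la:block},
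\begin{align*}
  g (g-1) (\partial_s^2 Z - \tr \Sigma) - 4 \Delta Z
  &= \sum_{i \ne j} \big( \Cov(G_{ii}, G_{jj}) - \Var G_{ij} \big) \\
  &\ge \|C\|^2 - g^2 \tr \Sigma^2 + \omega .
\end{align*}
In the last step, we have used that $\|C_{ij}\|^2 - \tr(C_{ii} C_{jj})$ vanishes for $i = j$.

The space of all $A \otimes I_g$ is orthogonal to the space of all $I_n \otimes B$ with $\tr B = 0$. The projections of $C$ to these spaces are $\Sigma \otimes I_g$ and $\frac1n I_n \otimes (\EE G)^\circ$. Hence $\|C\|^2 \ge g \tr \Sigma^2 + \frac4n \|\nabla Z\|^2$. This proves the proposition.
\end{proof}

We now integrate over $X_g$. Set
\begin{gather*}
  f_L(s) = \int Z \, d\mu ,
  \qquad
  \ov\Sigma(s) = \int \Sigma \, d\mu ,
  \qquad
  \sigma(s) = \frac1n \tr \ov\Sigma(s) ,
  \\
  D(s) = \int \tr\big( \Sigma (I - \Sigma) \big) \, d\mu .
\end{gather*}
The first integral converges by \eqref{eq:integrable}, and it tends to $0$ as $s \to \infty$. Since $\Sigma$ is bounded, $\sigma$ and $D \ge 0$ are continuous, and $f_L' = -n \sigma$.

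\begin{corollary}\label{cor:convex}
We have $f_L'' \ge D$ in the sense of distributions. In particular, $\sigma$ is non-increasing.
\end{corollary}
\begin{proof}
As $X_g$ is complete, there are compactly supported Lipschitz functions $0 \le \chi_R \le 1$ that increase to $1$ as $R \to \infty$ and satisfy $\|\nabla \chi_R\| \le 1/R$. Multiply the inequality in Proposition~\ref{prop:wave} by $\chi_R(M) \phi(s)$, where $\phi \ge 0$ is a test function. Discard the last two terms, and integrate by parts. We get
\begin{gather*}
  \iint \chi_R \Big( Z \phi'' - \tr\big(\Sigma (I - \Sigma)\big) \phi \Big) \, d\mu \, ds
  \ge \frac{-4}{g(g-1)} \iint \phi\, \langle \nabla \chi_R, \nabla Z \rangle \, d\mu \, ds .
\end{gather*}
The right hand side tends to $0$ as $R \to \infty$, because $\nabla Z$ is bounded.
\end{proof}

\section{Lattices with irreducible automorphism group}\label{sec:sharp}

In this section, we assume that $L$ is as in Theorem~\ref{thm:sharp}. The symmetric matrix $\Sigma$ commutes with $\mathrm{Aut}(L)$, and hence it is scalar. By \eqref{eq:gradient}, we have $\tr \Sigma^2 = (\partial_s Z)^2 / n$. In terms of $u = e^{Z/n}$, Proposition~\ref{prop:wave} thus becomes
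\begin{gather}\label{eq:linear}
  g (g - 1) (\partial_s^2 u + \partial_s u) \ge 4 \Delta u + \frac{u\, \omega}{n} .
\end{gather}
The case of equality will be derived from the following lemma.

\begin{lemma}\label{la:equality}
If $\omega$ vanishes identically, then $L \cong \ZZ^n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $F(s) = \int u \, d\mu$. By \eqref{eq:integrable} and the monotonicity of $u$ in $s$, this function is finite and continuous, and it tends to $1$ as $s \to \infty$. Since $\|\nabla u\| / u$ is bounded, the argument for Corollary~\ref{cor:convex} applies to \eqref{eq:linear}. It shows that, in the sense of distributions,
\begin{gather}\label{eq:integrated}
  g (g - 1) (F'' + F') \ge \frac1n \int u\, \omega \, d\mu \ge 0 .
\end{gather}
Write $F(s) = \Phi_L(x)$ with $x = e^{-s}$. Then $F'' + F' = x^2 \Phi_L''$, so that $\Phi_L$ is convex and $\Phi_L(0+) = 1$. Hence $(\Phi_L(x) - 1) / x$ is non-decreasing. The map $M \mapsto M^*$ preserves $\mu$, and so \eqref{eq:poisson} gives $\Phi_L(x) = x\, \Phi_{L^*}(1/x)$. We conclude that $(\Phi_L(x) - 1) / x \to 1$ as $x \to \infty$. Therefore $\Phi_L(x) \le 1 + x$, which is the desired inequality.

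Suppose that equality holds at some $x_0 > 0$. Then it holds for all $x \ge x_0$, and by convexity it holds for all $x$. The left hand side of \eqref{eq:integrated} vanishes, so that $\omega = 0$ by continuity. Lemma~\ref{la:equality} shows that $L \cong \ZZ^n$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{la:equality}]
By assumption, $S_{ij} = S_{ji}$ for all $i$, $j$, and $\mathfrak a$. This condition is invariant under linear changes of coordinates in $\RR^g$, so that we may express it in a basis of $M_s$. For every positive definite $Y$ and all classes $\mathfrak a_1, \ldots, \mathfrak a_g \in L / 2L$, we find that the matrix
\begin{gather*}
  \sum_{x_1 \in \mathfrak a_1, \ldots, x_g \in \mathfrak a_g}
  x_1 x_2^T \exp\Big( -\frac\pi2 \sum_{i,j} Y_{ij}\, x_i^T x_j \Big)
\end{gather*}
is symmetric. Differentiate with respect to $Y_{12}$ at $Y = t I_g$. The result is a non-zero multiple of $K_{\mathfrak a_1} K_{\mathfrak a_2}$, where $K_{\mathfrak a} = \sum_{x \in \mathfrak a} x x^T e^{-\pi t |x|^2 / 2}$. Hence the symmetric matrices $K_{\mathfrak a}$ commute.

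Recall that $x \ne 0$ is Voronoi relevant if and only if $\pm x$ are the only shortest vectors of $x + 2L$. In that case, a multiple of $K_{x + 2L}$ tends to $x x^T$ as $t \to \infty$. It follows that any two relevant vectors are orthogonal or proportional. Relevant vectors are primitive and generate $L$, so that up to sign they form an orthogonal basis. The shortest ones span an $\mathrm{Aut}(L)$-invariant subspace. By irreducibility, all of them have the same length, and this length is $1$.
\end{proof}

\section{Hecke operators and covariance matrices}\label{sec:hecke}

If $\Sigma$ is always a projection, then $D$ vanishes, and Corollary~\ref{cor:convex} gives no more than convexity. The aim of this section is a lower bound for $D$. Given a prime $p$ and $\varphi \in L^2(X_g)$, let $(T_p \varphi)(M)$ be the mean of $\varphi(p^{-1/g} M')$ over all sublattices $M' \subset M$ of index $p$. If $M$ is $\mu$-random and $M'$ is chosen uniformly, then $p^{-1/g} M'$ is $\mu$-random, too, by uniqueness of the invariant measure. In particular, $T_p$ preserves the space $L^2_0(X_g)$ of functions of mean zero.

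\begin{theorem}[\cite{GJ78, COU01, Oh02}]\label{thm:hecke}
For every $g \ge 2$, the norm of $T_p$ on $L^2_0(X_g)$ is at most
\begin{gather*}
  \lambda_p = \frac{p^{3/4} + p^{1/4}}{p + 1} .
\end{gather*}
\end{theorem}

Since uniformity in $g$ matters to us, we indicate how this statement is read off from the literature. For $g = 2$, the continuous spectrum is tempered, and the Hecke eigenvalues of Maa\ss\ cusp forms are at most $p^{1/4} + p^{-1/4}$ in absolute value in the unitary normalization~\cite{GJ78}. Let $g \ge 3$. As in~\cite{COU01}, view $L^2(X_g)$ as the space of $\PGL_g(\ZZ_p)$-fixed vectors in
\begin{gather*}
  L^2\big( \PGL_g(\ZZ[1/p]) \backslash \PGL_g(\RR) \times \PGL_g(\QQ_p) / \mathrm{PO}_g(\RR) \big) .
\end{gather*}
Then $\langle T_p \varphi, \varphi' \rangle$ is a matrix coefficient at $\mathrm{diag}(p, 1, \ldots, 1)^{\pm 1}$. By strong approximation, $L^2_0(X_g)$ is orthogonal to the $\mathrm{SL}_g(\QQ_p)$-invariant vectors. For fixed unit vectors in a representation without such invariants, Theorem~1.1 of~\cite{Oh02} bounds this coefficient by the Harish-Chandra function of $\PGL_2(\QQ_p)$ at $\mathrm{diag}(p, 1)$. Its value is $2 \sqrt{p} / (p + 1) \le \lambda_p$.

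\begin{proposition}\label{prop:lower}
Suppose that $\ov\Sigma(s) = \sigma_0 I$ with $\sigma_0 \le \frac12$, and set $\sigma_1 = \sigma(s + \log p)$. Then
\begin{gather*}
  D(s) \ge n (1 - \sigma_0) (\sigma_1 - \lambda_p \sigma_0) .
\end{gather*}
\end{proposition}
\begin{proof}
Write $\Sigma_0 = \Sigma(\,\cdot\,, s)$ and $\Sigma_1 = \Sigma(\,\cdot\,, s + \log p)$, and denote their means by $\ov\Sigma_0$ and $\ov\Sigma_1$. The value of $\Sigma_1$ at $p^{-1/g} M'$ is the one attached to the sublattice $L \otimes e^{s/g} M'$ of $L \otimes M_s$. Lemma~\ref{la:monotone} thus shows that $T_p \Sigma_1 \le \Sigma_0$ pointwise. Since $I - \Sigma_0 \ge 0$, we find that
\begin{align*}
  D(s) &\ge \int \tr\big( (T_p \Sigma_1) (I - \Sigma_0) \big) \, d\mu \\
  &= n \sigma_1 (1 - \sigma_0) - \int \tr\Big( \big(T_p (\Sigma_1 - \ov\Sigma_1)\big) (\Sigma_0 - \ov\Sigma_0) \Big) \, d\mu .
\end{align*}
By Corollary~\ref{cor:convex}, we have $\sigma_1 \le \sigma_0 \le \frac12$. Using $\Sigma_\nu^2 \le \Sigma_\nu$ and $\|\ov\Sigma_\nu\|^2 \ge n \sigma_\nu^2$, we obtain for $\nu = 0, 1$ that
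\begin{gather*}
  \int \| \Sigma_\nu - \ov\Sigma_\nu \|^2 \, d\mu
  \le n \sigma_\nu (1 - \sigma_\nu) \le n \sigma_0 (1 - \sigma_0) .
\end{gather*}
Apply Theorem~\ref{thm:hecke} to each matrix entry. By the Cauchy--Schwarz inequality, the last integral in the estimate for $D(s)$ is at most $\lambda_p\, n \sigma_0 (1 - \sigma_0)$.
\end{proof}

\section{Extremal stable lattices}\label{sec:general}

Throughout this section, we let $p = 17$ and $h = \log p$. Then
\begin{gather}\label{eq:constants}
  \lambda_p < 0.58 \quad\text{and}\quad h < 2.84 .
\end{gather}
It suffices to prove Theorem~\ref{thm:general} for stable lattices. Indeed, let $c_i L_i$ be as in Lemma~\ref{la:stable}\,(iii). Then $\bigoplus_i L_i$ is stable of rank $n$, and by \eqref{eq:submultiplicative} we have $\theta(L \otimes M) \le \theta\big( (\bigoplus_i L_i) \otimes M \big)$ for all $M$.

We will compare $f_L$ with $n \psi$, where
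\begin{gather*}
  \psi(s) = 16 \log\big( 1 + e^{-s/16} \big)
  \quad\text{and}\quad
  \alpha(s) := -\psi'(s) = \big( 1 + e^{s/16} \big)^{-1} .
\end{gather*}
These functions satisfy
\begin{gather}\label{eq:barrier}
  \psi(-s) = \psi(s) + s ,
  \qquad
  \psi'' = \tfrac{1}{16} \alpha (1 - \alpha) ,
  \qquad
  \alpha(s + x) \ge \alpha(s) \big( 1 - \tfrac{x}{16} \big) \quad (x \ge 0) .
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:general}\,(i)]
We have to show that $E(L, s) := f_L(s) - n \psi(s) \le 0$ for all stable $L$ of rank $n$ and all $s$. Suppose that this fails, and take $n$ minimal.

By \eqref{eq:first}, the derivative of $Z$ along $\epsilon \mapsto e^{\epsilon B/2} L$ equals $-\frac g2 \tr(B \Sigma)$, which is bounded. Hence $E$ is continuous, and it can be differentiated under the integral sign. From \eqref{eq:poisson} and \eqref{eq:barrier}, we get $E(L, s) = E(L^*, -s)$. As $s \to \infty$, the function $f_L(s)$ decreases to $0$. By Dini's theorem and Lemma~\ref{la:stable}\,(i), it does so uniformly in $L$. Therefore $E \to 0$ uniformly as $s \to \pm\infty$, and $E$ attains a positive maximum at some $(L, s_0)$ with $s_0 \ge 0$.

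If $L$ had a primitive sublattice $0 \ne L' \ne L$ of covolume $1$, then \eqref{eq:submultiplicative}, Lemma~\ref{la:stable}\,(ii), and the minimality of $n$ would give $E(L, s_0) \le 0$. Hence all lattices of covolume $1$ near $L$ are stable. It follows that $\tr(B\, \ov\Sigma(s_0)) = 0$ for all traceless symmetric $B$, so that $\ov\Sigma(s_0) = \sigma_0 I$ is scalar. The vanishing of $\partial_s E$ shows that $\sigma_0 = \alpha(s_0) \in (0, \frac12]$.

We draw two further consequences from maximality. First, consider symmetric second differences of $E$ at $s_0$, which are non-positive. By Corollary~\ref{cor:convex} and the continuity of $D$, we obtain
\begin{gather}\label{eq:upper}
  D(s_0) \le n \psi''(s_0) = \tfrac{1}{16}\, n \sigma_0 (1 - \sigma_0) .
\end{gather}
Second, set $\sigma_1 = \sigma(s_0 + h)$. The monotonicity of $\sigma$, the inequality $E(L, s_0 + 2h) \le E(L, s_0)$, and \eqref{eq:barrier} give
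\begin{gather*}
  h (\sigma_0 + \sigma_1)
  \ge \int_{s_0}^{s_0 + 2h} \sigma(s) \, ds
  \ge \int_{s_0}^{s_0 + 2h} \alpha(s) \, ds
  \ge \sigma_0 \Big( 2h - \frac{h^2}{8} \Big) .
\end{gather*}
Hence $\sigma_1 \ge (1 - h/8)\, \sigma_0$. Proposition~\ref{prop:lower} and \eqref{eq:constants} now yield
\begin{gather*}
  D(s_0) \ge \Big( 1 - \frac h8 - \lambda_p \Big)\, n \sigma_0 (1 - \sigma_0)
  > 0.065\, n \sigma_0 (1 - \sigma_0) .
\end{gather*}
Since $\frac1{16} = 0.0625$, this contradicts \eqref{eq:upper}.
\end{proof}

For the second part, we use the classical argument that derives concentration from a spectral gap~\cite{AM85}.

\begin{proof}[Proof of Theorem~\ref{thm:general}\,(ii)]
Let $L$ be stable and $s = \log d$. Consider the function
\begin{gather*}
  W = \tfrac1n Z(\,\cdot\,, s) - \max\{0, -s\}
\end{gather*}
on $X_g$. It is non-negative by \eqref{eq:poisson}. By Part~(i), its mean is at most $\psi(|s|) \le 16 \log 2 < 11.1$. Hence the set $A = \{ W \le 23 \}$ has measure at least $\frac12$.

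Let $M' \subset M$ have index $p$. Then $L \otimes M'$ has index $p^n$ in $L \otimes M$, so that replacing $M$ by $M'$ decreases $\log \theta$ by an amount between $0$ and $nh$. By \eqref{eq:gradient}, rescaling by $p^{-1/g}$ increases it by an amount in the same range. Therefore $|W(p^{-1/g} M') - W(M)| \le h < 3$. In particular, $T_p^k 1_A$ vanishes on $A' = \{ W > 23 + 3k \}$. Theorem~\ref{thm:hecke} gives
\begin{gather*}
  0 = \langle T_p^k 1_A, 1_{A'} \rangle
  \ge \mu(A) \mu(A') - \lambda_p^k \sqrt{\mu(A) \mu(A')} ,
\end{gather*}
and hence $\mu(A') \le 2 \lambda_p^{2k} \le 2 e^{-k}$. For $M \notin A'$, we conclude from \eqref{eq:poisson} that
\begin{gather*}
  \theta(L \otimes M_s)
  \le e^{(23 + 3k) n} \max\{1, d^{-1}\}^n
  \le e^{(23 + 3k) n}\, \theta(M_s)^n .
\end{gather*}
This proves the theorem.
\end{proof}

\end{document}
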